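\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\rar{\rightarrow}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\begin{document}

\title{\Large\bf Determination of all amplitudes from the time dependent spectrum of
$B^0\rar\pi^+\pi^-\ell^+\ell^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time dependent spectrum of $B^0\rar\pi^+\pi^-\ell^+\ell^-$ is studied with all twelve Wilson coefficients of the general effective Hamiltonian present and complex. Form factors and long distance contributions are treated as unknown. For the $\rho$ channel and any nonzero lepton mass, it is proved that the 36 coefficients of the tagged spectrum at a single $q^2$ generically determine all vector, axial, scalar and tensor amplitudes, up to an explicit group of eight sign changes. Both the oscillation and the lepton mass are necessary for this result. For any finite number of dipion partial waves with arbitrary strong phases, an exact null test is also obtained. For almost all long distance amplitudes it is violated by every nonzero tensor amplitude and, if the lepton is massive, by every nonzero scalar amplitude.
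\end{abstract}

~~~PACS number(s): 13.20.He, 11.30.Er, 12.60.--i

\section{Introduction}

Time dependent CP violation has become measurable in rare semileptonic $B$ decays. The LHCb Collaboration has reported the first such analysis, in $B^0\rar K_S\mu^+\mu^-$ \cite{R1}, and has found evidence for $B^0\rar\pi^+\pi^-\mu^+\mu^-$ \cite{R2}. In $B^0\rar K^{*0}\mu^+\mu^-$, experiments are moving from binned observables to the decay amplitudes themselves \cite{R3,R4}. The search for physics beyond the standard model (SM) in these decays is limited by the form factors and by the long distance effects of four--quark operators (see for example \cite{R5}). In $b\rar d$ transitions these effects carry two different weak phases.

Following a study of kaon decays \cite{R6}, Aliev, \"Ozpineci and Savc{\i} \cite{R7} proposed using the time evolution of $B^0\rar\pi^+\pi^-\ell^+\ell^-$ to identify new interactions. They evaluated three asymmetries numerically, with real Wilson coefficients, sum rule form factors and no long distance terms. Mixing effects in $B\rar V\ell^+\ell^-$ were later studied in \cite{R8}, and in most detail by Descotes--Genon and Virto \cite{R9}, who omitted tensor operators and showed that some mixing induced coefficients contain new information. Mixing and tensor operators were treated together for $B^0\rar K_S\ell^+\ell^-$ in \cite{R10}.

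Without mixing, the angular distribution is known for the complete operator basis \cite{R11,R12}. Its symmetries, and the relations among its coefficients, were analysed in \cite{R13,R14,R15}. That distribution does not determine the amplitudes. In particular, it was argued in \cite{R14} that once scalar amplitudes are allowed, tensor amplitudes can be absorbed into the others.

Two questions remain. Does the oscillation determine all the amplitudes when every operator is present and no hadronic quantity is known? Can scalar and tensor interactions be recognized when the pions do not come from the $\rho$ alone? We answer both in the affirmative, outside sets of amplitudes of measure zero. To our knowledge neither result has been obtained before. We work to lowest order in the electromagnetic coupling and at fixed invariant masses. Statistical precision is not studied.

In section 2 we derive the spectrum and construct the null test. In section 3 we prove the uniqueness of the amplitudes and the sensitivity of the test.

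\section{Time dependent spectrum of $B^0\rar\pi^+\pi^-\ell^+\ell^-$}

We use the operator basis of \cite{R7}, with the SM values included in the coefficients:
\begin{align}
{\cal H}_{eff}&=\frac{G\alpha}{\sqrt2\pi}V_{tb}V_{td}^*\Big\{
\bar d\,i\sigma_{\mu\nu}\frac{q^\nu}{q^2}(C_{SL}L+C_{BR}R)b\;\bar\ell\gamma^\mu\ell
+\sum_{i,j}C_{ij}\,\bar d_i\gamma_\mu b_i\;\bar\ell_j\gamma^\mu\ell_j\nonumber\\
&+\sum_{i\ne j,\,k\ne l}C_{ijkl}\,\bar d_ib_j\;\bar\ell_k\ell_l
+\bar d\sigma_{\mu\nu}b\;\bar\ell\big(C_T\sigma^{\mu\nu}
+iC_{TE}\epsilon^{\mu\nu\alpha\beta}\sigma_{\alpha\beta}\big)\ell\Big\}+{\rm h.c.}
\label{ham}
\end{align}
Here $i,j,k,l$ are chiralities and $q$ is the dilepton momentum. Arbitrary hadronic operators may be added, since they reach the leptons only through a virtual photon.

In the dilepton rest frame we take the $z$ axis along the dipion line of flight, with the pions in the $xz$ plane. Let $\theta$ be the helicity angle of the $\pi^+$, and let $l=(\sin\theta_\ell\cos\varphi,\sin\theta_\ell\sin\varphi,\cos\theta_\ell)$ be the direction of the $\ell^-$. We define
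\[
\mu=2m_\ell/\sqrt{q^2}\,,\qquad \beta=\sqrt{1-\mu^2}\,.
\]
The $\bar B^0$ decay amplitude has the form
\begin{equation}
{\cal M}=\bar u\big[V\cdot\vec\gamma+A\cdot\vec\gamma\gamma_5+A_t\gamma^0\gamma_5
+E\cdot\vec\alpha-iM\cdot\vec\Sigma-iS+P_0\gamma_5\big]v\,,
\label{amp}
\end{equation}
where $\vec\alpha=\gamma^0\vec\gamma$ and $\vec\Sigma=\gamma_5\vec\alpha$. The three--vectors $V,A,E,M$ and the numbers $A_t,S,P_0$ are complex and independent of $l$. The tensor operators produce $E$ and $M$. All long distance terms are contained in $V$.

For two--component spinors $\eta_1,\eta_2$ put $s_0=\eta_1^\dagger\eta_2$ and $s=\eta_1^\dagger\vec\sigma\eta_2$. In the Dirac representation the bilinears $\bar u\Gamma v/\sqrt{q^2}$ are
\begin{align*}
1&\rar-\beta\,s\cdot l\,, & \gamma_5&\rar s_0\,, &
\gamma^0&\rar0\,, & \gamma^0\gamma_5&\rar\mu s_0\,,\\
\vec\gamma&\rar s_\perp+\mu s_\parallel\,, & \vec\gamma\gamma_5&\rar-i\beta\,l\times s\,, &
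\vec\alpha&\rar\mu s_\perp+s_\parallel\,, & \vec\Sigma&\rar-\beta s_0\,l\,,
\end{align*}
where $\parallel$ and $\perp$ refer to $l$. Introducing
\[
X=V+\mu E\,,\qquad Y=\mu V+E\,,\qquad P=P_0+\mu A_t\,,
\]
and summing over spins, we get $\sum|{\cal M}|^2=2q^2W$ with
\begin{align}
W&=|X_\perp+i\beta\,l\times A|^2+|Y\cdot l+i\beta S|^2+|P+i\beta M\cdot l|^2\nonumber\\
&=U+2\beta\,D\cdot l-\beta^2\,l\cdot Q\cdot l\,.
\label{W}
\end{align}
Since $XX^\dagger-YY^\dagger=\beta^2(VV^\dagger-EE^\dagger)$, the coefficients are
\begin{align}
U&=|X|^2+\beta^2|A|^2+\beta^2|S|^2+|P|^2\,,\nonumber\\
D&=\Im\big(X^*\times A+YS^*+M^*P\big)\,,\label{UDQ}\\
Q&=\Re\big(VV^\dagger+AA^\dagger\big)-{\cal T}\,,\qquad
{\cal T}=\Re\big(EE^\dagger+MM^\dagger\big)\,.\nonumber
\end{align}
This is the distribution treated in \cite{R11,R12}, written in Cartesian form. It holds for any dipion state.

We now include mixing, with $\Delta\Gamma=0$ and mixing parameter $p/q=e^{2i\phi}$. Let $F$ be any amplitude in Eq.~(\ref{amp}), and $\tilde F$ the amplitude for $B^0$ to decay to the same final state. Absorbing $e^{-i\phi}$ into $F$ and $e^{i\phi}$ into $\tilde F$, we have for an initial $\bar B^0$, up to a common factor,
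\begin{equation}
F(\tau)=F\cos\frac\tau2+i\tilde F\sin\frac\tau2
=e^{i\pi/4}\big(F^+\cos\chi-iF^-\sin\chi\big)\,,
\label{time}
\end{equation}
where
\[
\tau=\Delta m\,t\,,\qquad\chi=\frac\pi4-\frac\tau2\,,\qquad
F^\pm=\frac{e^{\mp i\pi/4}F+e^{\pm i\pi/4}\tilde F}{\sqrt2}\,.
\]
An initial $B^0$ corresponds to $\tau\rar\tau+\pi$. The decay rate is $e^{-\Gamma t}W(\tau)$ times a known phase space factor. Each coefficient $O$ of $W$ is a sinusoid, by which we mean a linear combination of $1$, $\sin\tau$ and $\cos\tau$:
\begin{equation}
O(\tau)=\tfrac12\big[O^+(1+\sin\tau)+O^-(1-\sin\tau)+O^c\cos\tau\big]\,.
\label{sinus}
\end{equation}
A product $F_1F_2^*$ contributes $F_1^\pm F_2^{\pm*}$ to $O^\pm$ and $i(F_1^+F_2^{-*}-F_1^-F_2^{+*})$ to $O^c$.

Consider next the $\rho$ channel. By this we mean a pure P wave whose local form factors have a common strong phase, which we divide out. This holds for a narrow $\rho$, as assumed in \cite{R7}, and for an elastic P wave by Watson's theorem \cite{R16}. Each vector amplitude then has the form $(F_x\sin\theta,F_y\sin\theta,F_z\cos\theta)$, while $S$ and $P$ are proportional to $\cos\theta$. In this channel our symbols denote the amplitudes with these factors removed.

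Take the standard form factor decomposition \cite{R7}, with a real polarization vector in the $txz$ hyperplane. The matrix element of $\bar d\gamma_\mu b$ is real and points along $y$. That of $\bar d\gamma_\mu\gamma_5b$ is imaginary and has no $y$ component. That of $\bar d\gamma_5b$ is imaginary, and that of $\bar db$ vanishes. The matrix element of $\bar d\sigma_{\mu\nu}b$ is imaginary, and is nonzero only if one index is $y$. Finally, multiplying the lepton tensor by $i\gamma_5$ maps $(E,M)$ to $(M,-E)$. Therefore
\begin{align}
A&=(a_1f_x,\;a_2f_y,\;a_1f_z)\,, & S&=-C_Sf_P\,,\quad P=iC_Pf_P+\mu a_1f_t\,,\nonumber\\
E&=(c_1g_x,\;c_2g_y,\;c_1g_z)\,, & M&=(c_2g_x,\;-c_1g_y,\;c_2g_z)\,,
\label{local}
\end{align}
where the $f$'s and $g$'s are real combinations of form factors and
\begin{align*}
4a_1&=i(C_{LL}-C_{LR}-C_{RL}+C_{RR})\,, & c_1&=2iC_{TE}\,,\\
4a_2&=-C_{LL}+C_{LR}-C_{RL}+C_{RR}\,, & c_2&=C_T\,,\\
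4C_{S,P}&=C_{LRLR}-C_{RLLR}\pm(C_{LRRL}-C_{RLRL})\,.
\end{align*}
The prefactor of Eq.~(\ref{ham}) and $e^{-i\phi}$ are understood to be included in the Wilson coefficients.

Charge conjugation gives $\langle\rho|\bar b\Gamma d|B^0\rangle=\pm\langle\rho|\bar d\Gamma b|\bar B^0\rangle$. The upper sign holds for $\Gamma=\gamma_\mu,\sigma_{\mu\nu}$ and the lower one for $\Gamma=\gamma_\mu\gamma_5,\gamma_5$. Using this in the Hermitian conjugate part of Eq.~(\ref{ham}), we find $\tilde F=F^*$ for every amplitude in Eq.~(\ref{local}). For these amplitudes $F^\pm=\Re F\pm\Im F$ is real, and we define $a_i^\pm$ and $c_i^\pm$ in the same way. On the vector amplitudes we impose nothing:
\[
V^\pm=v^\pm+iw^\pm\,,\qquad v^\pm,w^\pm\in\mathbb R^3\,.
\]
The vectors $w^\pm$ are the absorptive parts. There are 12 real parameters in $V$, 5 in $A$, 6 in $(E,M)$ and 4 in $(S,P)$, making 27 in all.

Let the subscripts $T$ and $L$ denote the $xy$ and $z$ parts, with the $S$ and $P$ terms of $U$ assigned to $U_L$. Put $h=\Im(X^*\times A)$, ${\cal D}=h_T+\Im(YS^*+M^*P)$ and $n=(l_x\sin\theta,l_y\sin\theta,l_z\cos\theta)$. Then
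\begin{equation}
W=U_T\sin^2\theta+U_L\cos^2\theta
+2\beta\big(h_zl_z\sin^2\theta+{\cal D}\cdot n\cos\theta\big)-\beta^2\,n\cdot Q\cdot n\,.
\label{Wrho}
\end{equation}
The twelve angular functions here are linearly independent, so the tagged spectrum provides 36 numbers. With $u_T=U_T-Q_{xx}-Q_{yy}$ and $u_L=U_L-Q_{zz}$, they are given by
\begin{align}
Q^\pm&=\big[vv^T+ww^T+AA^T-{\cal T}\big]^\pm\,,\nonumber\\
Q^c&=v^+w^{-T}+w^-v^{+T}-v^-w^{+T}-w^+v^{-T}\,,\nonumber\\
u_T^\pm&=\big[2\mu\,v_T\cdot E_T+(1+\mu^2)E_T^2+M_T^2-\mu^2A_T^2\big]^\pm\,,\nonumber\\
u_L^\pm&=\big[2\mu\,v_zE_z+(1+\mu^2)E_z^2+M_z^2-\mu^2A_z^2+\beta^2S^2+P^2\big]^\pm\,,\nonumber\\
u_{T,L}^c&=2\mu\,(w^-\cdot E^+-w^+\cdot E^-)_{T,L}\,,\label{data}\\
h^\pm&=-w^\pm\times A^\pm\,,\qquad h^c=(\Re X^-)\times A^+-(\Re X^+)\times A^-\,,\nonumber\\
{\cal D}^\pm&=h_T^\pm+\mu S^\pm w^\pm\,,\nonumber\\
{\cal D}^c&=h_T^c+S^-\Re Y^+-S^+\Re Y^-+P^+M^--P^-M^+\,.\nonumber
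\end{align}
A superscript on a bracket applies to every symbol inside it. Of $h$, only $h_z$ is separately measurable. From Eq.~(\ref{local}), ${\cal T}^c=0$ and
\begin{equation}
{\cal T}^\pm=r^\pm\begin{pmatrix}g_x^2&0&g_xg_z\\0&g_y^2&0\\g_xg_z&0&g_z^2\end{pmatrix},
\qquad r^\pm=(c_1^\pm)^2+(c_2^\pm)^2\,.
\label{Tmat}
\end{equation}

The angular asymmetries ${\cal A}_\varphi$ and ${\cal A}_2$ of \cite{R7} select the $\sin2\varphi$ and $\sin2\theta\sin2\theta_\ell\sin\varphi$ terms, that is, $Q_{xy}$ and $Q_{yz}$. By Eq.~(\ref{Tmat}) their numerators contain no scalar or tensor coefficient, for any lepton mass. For $\mu=0$ these interactions can only increase the total rate, so they can only dilute both asymmetries. This accounts for the reduction of ${\cal A}_\varphi$ found in \cite{R7}, but does not support the tensor enhancement of ${\cal A}_2$ reported there for muons.

Finally, we return to an arbitrary dipion state, at fixed invariant masses and fixed $\theta$. With $\langle\cdots\rangle$ denoting the average over $l$, define the measurable Hermitian matrix
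\begin{equation}
K_{jk}(\tau)=-\frac{15}{2\beta^2}\Big\langle\big(l_jl_k-\tfrac13\delta_{jk}\big)W\Big\rangle
+\frac{3i}{2\beta}\,\epsilon_{jkm}\langle l_mW\rangle\,,
\label{K}
\end{equation}
and let $\lambda(\tau)$ be its lowest eigenvalue. By Eq.~(\ref{W}),
\[
K={\cal G}-\tfrac13(\tr Q)\,{\bf1}\,,\qquad {\cal G}_{jk}=Q_{jk}+i\epsilon_{jkm}D_m\,.
\]
If $E=M=S=0$, Eq.~(\ref{UDQ}) gives
\begin{equation}
2{\cal G}=(V-A)(V-A)^\dagger+(V+A)^*(V+A)^T\,.
\label{rank}
\end{equation}
This matrix is nonnegative and has rank at most two. Hence $\lambda=-\frac13\tr Q$ is a sinusoid, and
\begin{equation}
\Delta(\tau)\equiv\lambda(\tau)-\lambda(\tau+\tfrac\pi2)+\lambda(\tau+\pi)-\lambda(\tau+\tfrac{3\pi}2)=0\,.
\label{null}
\end{equation}
In other words, the sum of the lowest eigenvalues for the two tags does not oscillate. This holds for any lepton mass, partial waves, and weak and strong phases.

The rank condition itself is the idea behind the relations of \cite{R13,R15}, and eigenvalues of such matrices have been used as rotational invariants in \cite{R17}. For a general dipion state, however, $\tr Q$ is not separately measurable, and at a single time the rank condition places no restriction on $K$. It is the time dependence that turns it into a test.

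There is no further restriction on $K$. To see this we use the matrix Fej\'er--Riesz theorem in the following form \cite{R18}: a nonnegative $m\times m$ trigonometric polynomial of degree $N$, of rank $k$ almost everywhere, equals $ZZ^\dagger$ for an $m\times k$ polynomial $Z$ of degree at most $N$ in $e^{i\tau}$. If $\lambda$ is a sinusoid, we apply this to $2(K-\lambda{\bf1})$. The columns of $e^{-i\tau/2}Z$, padded with zeros if necessary, have the form (\ref{time}) and can be taken as $V-A$ and $(V+A)^*$. Thus {\it $K(\tau)$ can be produced by complex vector and axial amplitudes alone if and only if $\lambda(\tau)$ is a sinusoid.}

\section{Amplitude analysis}

We first solve Eqs.~(\ref{data}). These equations and the form (\ref{local}) are invariant under a change of sign of
\begin{align}
{\rm(a)}&\quad\hbox{all amplitudes}\,;\nonumber\\
{\rm(b)}&\quad M^\pm,\ P^\pm\,;\label{signs}\\
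{\rm(c)}&\quad w^+,\ A^+,\ S^+,\ P^+,\ v^-,\ E^-,\ M^-\,.\nonumber
\end{align}
These operations generate a group of order eight. Our main result is the following.

\medskip
{\it Let $0<\mu<1$. For all values of the 27 parameters outside a set of measure zero, the only amplitudes of the $\rho$ channel that reproduce the 36 coefficients (\ref{data}) are the eight obtained from the true ones by (\ref{signs}).}
\medskip

Write ${\cal V}=(V,A,E,M)$, which has 23 parameters, and ${\cal S}=(S^+,S^-,P^+,P^-)$. The 25 coefficients
\begin{equation}
Q^{\pm,c}\,,\qquad u_T^{\pm,c}\,,\qquad u_L^c\,,\qquad h_z^{\pm,c}
\label{sub}
\end{equation}
do not depend on ${\cal S}$. We show first that they leave only finitely many candidates for ${\cal V}$, and then that the other eleven coefficients remove the false candidates.

For the first step we need one point at which the Jacobian of (\ref{sub}) has rank 23. We take
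\begin{align}
&v^+=(0,1,0)\,,\quad w^+=(0,1,1)\,,\quad v^-=(1,1,0)\,,\quad w^-=(-1,0,0)\,,\nonumber\\
&A^\pm=\varepsilon(1,1,0)\,,\qquad g=\varepsilon(1,1,1)\,,\qquad c_1^\pm=c_2^\pm=1\,.
\label{point}
\end{align}
The common scale of $c_i$ and $g$ is fixed by $\delta g_z=0$. The constraint $A_x^+A_z^-=A_x^-A_z^+$ implied by Eq.~(\ref{local}) gives $\delta A_z^+=\delta A_z^-$.

Measure $A$, $g$ and their variations in units of $\varepsilon$. Write $\delta V=i\psi V+\varepsilon^2V_1$, where $\psi$ is real and $V_1$ is orthogonal to $iV$ in $\mathbb R^{12}$. Divide $\delta Q$ by $\varepsilon^2$ and the other variations by $\varepsilon$. For $\varepsilon\ne0$ these rescalings do not change the rank, and the rescaled Jacobian has a limit as $\varepsilon\rar0$. It is enough to show that this limit has no kernel.

The equation for $Q$ reads
\begin{equation}
\Re\big(VV_1^\dagger+V_1V^\dagger\big)(\tau)+N^+\cos^2\chi+N^-\sin^2\chi=0\,,\qquad
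N^\pm=\delta\big[AA^T-{\cal T}\big]^\pm\,.
\label{dQ}
\end{equation}
With $\zeta=\tan\chi$, the vector $V(\tau)$ is proportional to
\[
V^+-i\zeta V^-=(-\zeta,1,0)+i(-\zeta,1-\zeta,1)\,.
\]
Its real and imaginary parts are both orthogonal to $\nu=(1,\zeta,\zeta^2)$. Hence $\nu\cdot(N^++\zeta^2N^-)\cdot\nu=0$ for all $\zeta$. The coefficients of $\zeta,\zeta^3,\zeta^5,\zeta^0$ and $\zeta^6$ give
\begin{equation}
N_{xy}^+=N_{yz}^++N_{xy}^-=N_{yz}^-=0\,,\qquad N_{xx}^+=N_{zz}^-=0\,.
\label{N}
\end{equation}
By Eq.~(\ref{Tmat}) the first three conditions involve only $A$:
\[
\delta A_x^++\delta A_y^+=0\,,\qquad
\delta A_z^++\delta A_x^-+\delta A_y^-=0\,,\qquad \delta A_z^-=0\,.
\]
In the limit we have $\delta v^\pm=-\psi w^\pm$ and $\delta w^\pm=\psi v^\pm$, so the equations for $h_z^+$, $h_z^-$ and $h_z^c$ become
\[
\delta A_x^+=-\psi\,,\qquad\delta A_y^-=0\,,\qquad
\delta A_y^+-\delta A_x^++\delta A_x^-=0\,.
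\]
It follows that $\delta A_y^+=\psi$ and $\delta A_x^-=-2\psi$. But $\delta A_z^+=\delta A_z^-=0$ forces $\delta A_x^-=0$. Hence $\psi=0$ and $\delta A=0$.

Since $\mu\ne0$, the limiting equations for $u_L^c$, $u_T^-$, $u_T^c$ and $u_T^+$ are now
\[
\delta E_z^-=0\,,\qquad\delta E_x^-+\delta E_y^-=0\,,\qquad
\delta E_x^++\delta E_y^-=0\,,\qquad\delta E_y^+=0\,.
\]
The first gives $\delta c_1^-=0$, and then $N_{zz}^-=0$ gives $\delta c_2^-=0$. The other three give in turn $\delta g_y=-\delta g_x$, $\delta c_1^+=0$ and $\delta c_2^+=\delta g_x$. The condition $N_{xx}^+=0$ is $\delta c_2^++2\delta g_x=0$, so all tensor variations vanish.

We are left with Eq.~(\ref{dQ}) for $N^\pm=0$. For each sign, $v^\pm$ and $w^\pm$ are independent, so the only variation preserving $[vv^T+ww^T]^\pm$ is a rotation of the pair, $V_1^\pm=i\psi^\pm V^\pm$. The corresponding variation of $Q_{yy}^c$ is $2(\psi^--\psi^+)$. Thus $V_1$ is a real multiple of $iV$, and so vanishes.

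The rank is therefore 23 for small $\varepsilon\ne0$. Since the minors are polynomials, it is 23 almost everywhere. The sets involved are semialgebraic \cite{R19}, so an infinite solution set has positive dimension. The values of (\ref{sub}) with infinitely many solutions therefore form a set of dimension at most 22, whose inverse image has measure zero. This completes the first step.

For the second step, fix a ${\cal V}$ which has finitely many candidates ${\cal V}'$ and satisfies
\begin{equation}
w^+\times w^-\ne0\,,\quad M^+\times M^-\ne0\,,\quad(w^+\times M^+)_y\ne0\,,\quad
M_z^+E_y^-\ne0\,,\quad h_z^\pm\ne0\,.
\label{gen}
\end{equation}
Almost every ${\cal V}$ qualifies. For a given candidate, consider the set of ${\cal S}$ for which some ${\cal S}'$ makes all 36 coefficients of $({\cal V},{\cal S})$ and $({\cal V}',{\cal S}')$ agree. This set is semialgebraic, so either it has measure zero or it contains an open set. The candidates of the first kind are finite in number and together affect only a set of measure zero. It remains to treat those of the second kind.

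The nine coefficients ${\cal D}^{\pm,c}$ are an affine function of ${\cal S}$, which is injective by Eq.~(\ref{gen}). An open part of its four--dimensional image lies in the image belonging to ${\cal V}'$, so the two images coincide. Hence ${\cal S}'$ is an invertible affine function of ${\cal S}$. Equality of $u_L^\pm$ requires
\[
\beta^2(S'^\pm)^2+(P'^\pm)^2=\beta^2(S^\pm)^2+(P^\pm)^2+{\rm const}
\]
on an open set, and therefore identically. Comparing minima shows that the constants vanish. Comparing zero sets then shows that, for each sign, $(\beta S'^\pm,P'^\pm)$ is a linear function of $(\beta S^\pm,P^\pm)$ alone. This linear map is orthogonal.

In particular ${\cal S}=0$ gives ${\cal S}'=0$, so $h_T'=h_T$. The equations for ${\cal D}^\pm$ reduce to $S'^\pm w'^\pm=S^\pm w^\pm$. Thus $S'^\pm$ vanishes with $S^\pm$, and both orthogonal maps are diagonal. Applying (a), (c) and (b) to the primed solution, we can arrange that
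\[
S'^\pm=S^\pm\,,\qquad w'^\pm=w^\pm\,,\qquad P'^-=P^-\,,\qquad P'^+=\sigma P^+\,,\qquad\sigma=\pm1\,.
\]
The coefficients of $S^\pm$ and $P^\pm$ in ${\cal D}^c$ now give
\begin{equation}
\mu v'^\pm+E'^\pm=\mu v^\pm+E^\pm\,,\qquad M'^+=M^+\,,\qquad M'^-=\sigma M^-\,.
\label{YM}
\end{equation}

Contracting $Q'^c=Q^c$ twice with an arbitrary vector $e$, we find
\[
\big[e\cdot(v'^+-v^+)\big](e\cdot w^-)=\big[e\cdot(v'^--v^-)\big](e\cdot w^+)\,.
\]
Since $w^+$ and $w^-$ are independent, $v'^\pm=v^\pm+\kappa w^\pm$ with a common $\kappa$. Then $E'^\pm=E^\pm-\mu\kappa w^\pm$ by Eq.~(\ref{YM}). According to Eq.~(\ref{local}), both solutions obey
\[
(E^+\times M^+)_y=0\,,\qquad M_z^+E_y^-=M_z^-E_y^+\,.
\]
In view of Eq.~(\ref{gen}), the first relation gives $\kappa=0$, and the second then gives $\sigma=1$. Finally, $Q^\pm$ fixes each of $A'^+$ and $A'^-$ up to a sign, and $h_z^\pm\ne0$ fixes these signs. Hence $({\cal V}',{\cal S}')=({\cal V},{\cal S})$, which proves the result.

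Let us translate this into Wilson coefficients. For each amplitude in Eq.~(\ref{local}),
\begin{equation}
\sin(2\arg F)=\frac{(F^+)^2-(F^-)^2}{(F^+)^2+(F^-)^2}\,,\qquad\hbox{and}\qquad
\left|\frac{C_{TE}}{C_T}\right|=\frac{|E_z|}{2|M_z|}\,.
\end{equation}
These expressions are invariant under (\ref{signs}). Thus $|C_{TE}/C_T|$ and the sines of twice the weak phases of $a_1$, $a_2$, $C_S$, $C_T$ and $C_{TE}$, relative to the mixing phase, are determined with no hadronic input. The complete vector amplitudes of $B^0$ and $\bar B^0$, including their absorptive parts, are determined up to (\ref{signs}). Exactly $36-27=9$ independent relations remain among the coefficients.

The sign (a) is unobservable. The sign (b) is fixed by that of the form factor ratio $g_y/g_z$. The operation (c) is the usual ambiguity $2\arg F\rar\pi-2\arg F$ of a mixing induced measurement. Once the form factors are supplied, one obtains the six complex couplings $a_1,a_2,C_S,C_P,C_T,C_{TE}$, up to (a) and (c), for arbitrary long distance terms. No more can be obtained under our assumptions. Of the other six combinations in Eq.~(\ref{ham}), four enter only through $V$ and two multiply the vanishing matrix element of $\bar db$.

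Both the oscillation and the lepton mass are needed. Without the $\sin\tau$ terms there are 24 coefficients for 27 parameters, which leaves at least three continuous ambiguities. For $\mu=0$, a chiral rotation of the lepton field mixes $c_1$ with $c_2$, and $S$ with $P$, without changing the spectrum. For light leptons this direction is therefore resolved only through terms suppressed by $\mu$.

Even at $\mu=0$, the quantities $V$, $A$ and ${\cal T}$ are generically fixed up to finitely many choices. The derivation of $\psi=0$ and $\delta A=0$ is unchanged, and now $u_T^\pm=r^\pm(g_x^2+g_y^2)$, whose variation we divide by $\varepsilon^2$. The vanishing of $N_{zz}^-$, $\delta u_T^-$, $\delta u_T^+$ and $N_{xx}^+$ gives in turn $\delta r^-=0$, $\delta g_x+\delta g_y=0$, $\delta r^+=0$ and $\delta g_x=0$. Then $V_1=0$ as before.

The uniqueness result says nothing about special points, such as the SM or models with a single new operator, and it assumes the $\rho$ channel. The test (\ref{null}) is free of both restrictions, and we now show that it responds to scalar and tensor amplitudes. Fix $\theta$, a time $\tau_0$, and arbitrary complex $A,E,M,S,P$ of the form (\ref{time}). We claim the following.

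\medskip
{\it Unless $\mu S(\tau_0)=0$ and ${\cal T}(\tau_0)$ is a multiple of the unit matrix, $\Delta(\tau_0)\ne0$ for all $(V,\tilde V)$ outside the zero set of a nonzero polynomial.}
\medskip

Since $\tr Q$ cancels in $\Delta$, we may use the eigenvalues of ${\cal G}$. At the times $\tau_j=\tau_0+j\pi/2$, $j=0,\ldots,3$, the vector amplitude takes the values
\[
V_a\,,\qquad(V_b+V_a)/\sqrt2\,,\qquad V_b\,,\qquad(V_b-V_a)/\sqrt2\,,
\]
where $V_a$ and $V_b$ are arbitrary. Choose one eigenvalue at each time, form the alternating sum, and multiply the sums for all $3^4$ choices. The product $\Pi$ is symmetric in the eigenvalues at each time, so it is a polynomial in the real and imaginary parts of $V_a$ and $V_b$. One of its factors is $\Delta(\tau_0)$. We suppose that $\Pi\equiv0$ and derive the two exceptional conditions.

Replace $V$ by $\Lambda V$ and let $\Lambda\rar\infty$. Put $\nu=\Re V\times\Im V$. For $\nu\ne0$ two eigenvalues grow as $\frac12\Lambda^2(|V|^2\pm|V\cdot V|)$, and their product grows as $\Lambda^4\nu^2$. From $\det{\cal G}=\det Q-D\cdot Q\cdot D$, the lowest eigenvalue tends to
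\begin{equation}
\Phi(V,\tau)=\frac{|\nu\cdot A|^2-\nu\cdot{\cal T}\cdot\nu-|V\cdot D_1|^2}{\nu^2}\,,\qquad
D_1=\Im\big(V^*\times A+\mu VS^*\big)\,.
\label{Phi}
\end{equation}
For $V_a=(1,1+i,0)$ and $V_b=(2,0,1+2i)$, the four values of $|V|^2$ are integers and those of $|V\cdot V|$ are $\sqrt5$, $3\sqrt2$, $\sqrt{17}$ and $\sqrt{10}$. These roots and 1 are linearly independent over the rationals. Near this point, therefore, the 80 factors containing a growing eigenvalue are nonzero for large $\Lambda$. The remaining factor must vanish, so
\[
\sum_j(-1)^j\,\Phi\big(V(\tau_j),\tau_j\big)=0
\]
on an open set, and hence as an identity of rational functions.

The function $\Phi$ is unchanged by a real rescaling of $V$. Scaling $V_a$ to zero in this identity gives
\[
\Phi(V_a,\tau_0)=\Phi(V_b,\tau_1)-\Phi(V_b,\tau_2)+\Phi(V_b,\tau_3)\,.
\]
Thus $\Phi(V,\tau_0)$ is independent of $V$, and the numerator in Eq.~(\ref{Phi}) is a constant times $\nu^2$. For $V=e^{i\gamma}e$, with $e$ a real unit vector, we have $\nu=0$ and the numerator is $-\mu^2[\Im(e^{i\gamma}S^*)]^2$. Since $\gamma$ is arbitrary, $\mu S=0$. Then $|V\cdot D_1|^2=|\nu\cdot A|^2$, so $\nu\cdot{\cal T}\cdot\nu/\nu^2$ is constant and ${\cal T}\propto{\bf1}$. This proves the claim.

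A tensor interaction can satisfy ${\cal T}\propto{\bf1}$ only at isolated angles. With finitely many partial waves, the $z$ components of $E$ and $M$ are polynomials in $\cos\theta$, and the other components are $\sin\theta$ times such polynomials. At $\cos\theta=1$, a nonzero ${\cal T}_{zz}$ therefore vanishes to even order, possibly zero, while a nonzero ${\cal T}_{xx}$ or ${\cal T}_{yy}$ vanishes to odd order. The three can agree at infinitely many angles only if they vanish identically, which means $E(\tau_0)=M(\tau_0)=0$. Moreover, a nonzero amplitude of the form (\ref{time}) vanishes at most once per period. Hence every nonzero tensor amplitude, and for $\mu\ne0$ every nonzero $S$, violates Eq.~(\ref{null}) for almost all $\theta$, $\tau$ and vector amplitudes.

The uniqueness result also applies to $B_s\rar\phi(\rar K^+K^-)\ell^+\ell^-$, where the same 36 coefficients can be measured \cite{R9}. There the width difference adds terms in $\sinh(\Delta\Gamma t/2)$, built from $F_1\tilde F_2^*+\tilde F_1F_2^*=F_1^+F_2^{-*}+F_1^-F_2^{+*}$. These terms change sign under (c), and so remove that ambiguity.

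To summarize, for a massive lepton the tagged spectrum of $B^0\rar\rho^0(\rar\pi^+\pi^-)\ell^+\ell^-$ at one value of $q^2$ generically determines all amplitudes of the general Hamiltonian up to the signs (\ref{signs}). No lepton spin measurement, form factor value or model of long distance effects is required. For a general dipion state, vector and axial interactions make the lowest eigenvalue of the matrix (\ref{K}) an exact sinusoid in time. At the order considered, a departure from this behavior cannot be a hadronic effect and would establish a scalar or tensor interaction.

\end{document}
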